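# Optimal bounds on the coherent cross section of vector mesons in ultraperipheral PbPb collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

The coherent cross sections of $J/\psi$, $\rho$ and $\phi$ on a nucleus are studied in the Glauber dipole model without choosing a dipole–proton cross section. For a given forward cross section on the proton, we find their exact range over a class that contains every non-negative unintegrated gluon distribution. The minimum is reached by $\sigma(r)\propto r^2$ and has a closed-form lower bound. For $J/\psi$ at $\sqrt{s_{NN}}=2.76$ TeV and $y=0$, no fit in this class gives less than about 3.0, 3.4 and 3.6 mb with the Gaus-LC, DGKP and Boosted Gaussian wave functions. A second optimal bound uses the open heavy flavour cross section as its only proton input, with no dependence on the wave function parameters, the quark mass or a $K$-factor. The bounds are compared with the ALICE $J/\psi$ data and the CMS $\Upsilon$ data.

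## I. Introduction

Ultraperipheral collisions at the LHC measure the photoproduction of vector mesons on lead at small $x$. The coherent cross sections of $J/\psi$ [1,2] and $\Upsilon$ [3] lie well below the impulse approximation, and dipole calculations usually give less suppression than is measured [4,5]. Xie and Chen [6] computed $J/\psi$, $\rho$ and $\phi$ production with two dipole models and three wave functions. They found that a newer IP-Sat fit moves the $J/\psi$ prediction towards the data.

How far can a change of fit go? A Bayesian analysis with eleven parameters [7] found it hard to describe proton and lead together unless all cross sections are multiplied by $K\approx0.3$. It was then argued that the data need a correction for electromagnetic dissociation [8], which reduces the tension substantially [9]. These studies explore finite families of models. Here we solve the extremal problem over all admissible dipole cross sections, in the Glauber framework of Refs. [4,6].

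Some ingredients are known. Fluctuations of the cross section make a nucleus more transparent [10], and this is our upper bound. The rational form of our lower bound appears as a model result for $\sigma\propto r^2$ with a Gaussian wave function [10], and in Schwimmer's model [11]. Limits on gluon shadowing were obtained by different arguments in Ref. [12]. The comparison methods come from probability theory [13,14]. The new results are that $\sigma\propto r^2$ is extremal among all non-negative gluon distributions, and the bounds that follow from this.

Section II gives the formulas, the class of dipole cross sections and the wave functions. Section III proves the bounds and compares them with data.

## II. The coherent cross section in the dipole model

### A. Formulas for ultraperipheral collisions

The rapidity distribution is

$$\frac{d\sigma}{dy}=n(\omega_+)\sigma^{\gamma A}(\omega_+)+n(\omega_-)\sigma^{\gamma A}(\omega_-),\qquad \omega_\pm=\frac{M_V}{2}e^{\pm y}.$$

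The photon flux $n$ is positive, so bounds on $\sigma^{\gamma A}$ are bounds on $d\sigma/dy$.

Define

$$w(r)=\int_0^1\frac{dz}{4\pi}(\Psi_V^*\Psi_\gamma)_T,\qquad U_0=\int d^2r\,w,\qquad \langle F\rangle=\frac1{U_0}\int d^2r\,wF .$$

Let $\sigma(r)$ be the dipole–proton cross section at the given $x$, and put $\bar\sigma=\langle\sigma\rangle$. The forward cross section on the proton fixes $\bar\sigma$:

$$\frac{d\sigma^{\gamma p}}{dt}\Big|_{0}=\frac{\kappa\,\mathcal A^2}{16\pi},\qquad \mathcal A=U_0\bar\sigma . \tag{1}$$

Here $\kappa=KR_g^2(1+\beta^2)$ contains a possible $K$-factor and the skewness and real-part corrections. For $\mathcal A\propto x^{-\delta}$,

$$R_g=\frac{2^{2\delta+3}}{\sqrt\pi}\frac{\Gamma(\delta+5/2)}{\Gamma(\delta+4)},\qquad \beta=\tan\frac{\pi\delta}{2}.$$

Let $T(b)$ be the nuclear thickness, normalized to $A$. The nuclear amplitude is $2iU_0\int d^2b\,e^{-ib\cdot\Delta}G(T(b))$, where

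$$G(T)=\big\langle 1-e^{-T\sigma/2}\big\rangle .$$

This is the amplitude of Refs. [4,6], whose $4\pi B_p\mathcal N$ is our $\sigma$. We omit the phase that shifts $b$ by a fraction of $r$, since $r$ is much smaller than the nuclear radius. We use the same $\kappa$ for both targets. Parseval's identity gives

$$\sigma^{\gamma A}=\kappa U_0^2\int d^2b\;G(T(b))^2 . \tag{2}$$

With $I_n=\int d^2b\,T^n$, the impulse approximation, the suppression factor and the mean thickness are

$$\sigma_{\rm IA}=4\pi I_2\frac{d\sigma^{\gamma p}}{dt}\Big|_0,\qquad S=\sqrt{\sigma^{\gamma A}/\sigma_{\rm IA}},\qquad \bar T=\frac{I_3}{I_2}.$$

Thus $S^2$ is the average of $(2G/T\bar\sigma)^2$ with weight $T^2d^2b$.

### B. The admissible dipole cross sections

Let $m$ be the quark mass and $u=m^2r^2/4$. We use two types of finite, non-negative functions.

- **Type P:** $\sigma=\int\nu(dk)\,[1-J_0(kr)]$ with $\nu\ge0$. The measure $\nu$ is proportional to the unintegrated gluon distribution.
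- **Type M:** $\sigma$ is non-decreasing in $u$ and $\sigma/u$ is non-increasing.

The class $\mathcal D$ consists of all sums of a function of type P and one of type M.

Type P places no restriction on the dynamics of the proton (see also Ref. [15]). For any ensemble of unitary Wilson lines with $V-1$ square integrable,

$$\sigma(r)=\frac1{N_c}\int d^2b\;\overline{\|V(b+r)-V(b)\|^2}=\frac{2}{N_c}\int\frac{d^2k}{(2\pi)^2}\,\overline{\|\tilde V(k)\|^2}\,(1-\cos k\cdot r).$$

Here $\|V\|^2={\rm tr}\,V^\dagger V$, the bar is the ensemble average, and $\tilde V$ is the Fourier transform of $V-1$. For an unpolarized proton this is of type P.

Type M includes the GBW model. It includes IP-Sat and its factorized version whenever the opacity grows with $r$ and $\alpha_sxg$ grows with the scale. The IIM formula vanishes faster than $r^2$ as $r\to0$, so it is not in $\mathcal D$. The remark after Theorem 1 treats such departures.

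We will repeatedly use Chebyshev's inequality: two non-increasing functions have non-negative covariance under any probability measure. The first lemma is a case of the cut criterion [13].

**Lemma 1.** Let $F(v)$ be of type M, let $\mu$ be a probability measure on $v>0$, and define $c$ by $\int F\,d\mu=c\int v\,d\mu<\infty$. If $\psi$ is concave with bounded derivative, then $\int\psi(F)\,d\mu\ge\int\psi(cv)\,d\mu$.

*Proof.* Concavity gives $\psi(F)-\psi(cv)\ge\psi'(F)\,(F/v-c)\,v$. Both $\psi'(F)$ and $F/v-c$ are non-increasing, and the second has mean zero with weight $v\,d\mu$. Chebyshev's inequality finishes the proof. ∎

Write $E_\theta[F]=\int_0^\infty du\,\theta^{-1}e^{-u/\theta}F(u)$ for the average over one Gaussian in $r$. For $\sigma\in\mathcal D$, the function $\theta\mapsto E_\theta[\sigma]$ is of type M. Indeed, it equals $\int\nu(dk)(1-e^{-k^2\theta/m^2})$ for type P, and $\int_0^\infty e^{-v}\sigma(\theta v)\,dv$ for type M.

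The next lemma is the main step. It does not follow from Lemma 1, because functions of type P can oscillate.

**Lemma 2.** For $\sigma\in\mathcal D$, $\theta>0$ and $p\ge0$,

$$E_\theta[e^{-p\sigma}]\le\frac1{1+pE_\theta[\sigma]} . \tag{3}$$

*Proof.* For type M, Lemma 1 with $\psi(v)=1-e^{-pv}$ gives (3).

A general $\sigma$ is a convex combination of a function of type M and multiples of the functions $1-J_0(kr)$, each scaled to have the mean $E_\theta[\sigma]$. The left side of (3) is convex in $\sigma$. After rescaling $\theta$ and $p$, it therefore suffices to treat

$$f(u)=1-J_0(2\sqrt u),\qquad a=E_\theta[f]=1-e^{-\theta}.$$

The derivatives are $f^{(n)}(u)=(-1)^{n+1}u^{-n/2}J_n(2\sqrt u)$. The tabulated zeros and extrema of Bessel functions, and the power series of $f$, give three facts.

1. The global maximum of $f$ is $f_m=1.4028$, at $u_m=j_{1,1}^2/4=3.6705$. On $[0,u_m]$, the derivative $f'$ is decreasing and convex, and $f'(u_m)=0$.
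2. For $u\ge u_m$ we have $f\ge1-J_0(j_{1,2})>0.699$ and $f'\le0.582/\sqrt{u_m}<0.31$.
3. At $u_0=0.85$ we have $t_0:=f(u_0)=0.6856$ and $f'(u_0)=0.6311$.

Let $P(t)$ be the probability that $f>t$, and let $H(t)=E_\theta[(f-t)_+]$. We claim that

$$H(t)\le aP(t)\qquad(t\ge0). \tag{4}$$

This is trivial for $t\ge f_m$. For $t<f_m$, let $u_t\in[0,u_m)$ solve $f(u_t)=t$. Conditional on $u>u_t$, the excess $v=u-u_t$ is again exponential with mean $\theta$.

*Case $t\le t_0$.* By facts 1 and 2, $f>t$ exactly when $u>u_t$. By facts 1–3, $f'(u'+v)\le f'(u')$ for all $u'\le u_t$ and $v\ge0$. Integrating over $u'$ from $0$ to $u_t$ gives $f(u_t+v)-t\le f(v)$. Averaging over $v$ gives (4).

*Case $t>t_0$, $\theta\ge1.3$.* Here $f-t<0.72<1-e^{-1.3}\le a$, which gives (4).

*Case $t>t_0$, $\theta<1.3$.* Put $d=f'(u_t)<0.632$ and $D=u_m-u_t<2.83$. Convexity of $f'$ gives $f_m-t\le dD/2$. Together with the concavity of $f$ on $[0,u_m]$, this gives $f(u_t+v)-t\le d\min(v,D/2)$ for all $v\ge0$. Also $f>t$ on $(u_t,u_m]$. Hence

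$$H\le e^{-u_t/\theta}\,d\,\theta\,(1-e^{-D/2\theta}),\qquad P\ge e^{-u_t/\theta}(1-e^{-D/\theta}),$$

and so $H/P\le d\,\theta/(1+e^{-D/2\theta})$. For $\theta\le1$ this is less than $(1-e^{-1})\theta\le a$. For $1<\theta<1.3$ it is less than $0.632\,\theta/1.24<0.51\,\theta$, while $a>0.55\,\theta$. This proves (4).

Inequality (4) is the property called "new better than used in expectation", and the last step is standard [14]. Since $H(0)=a$ and $H'=-P\le-H/a$, we have $H(t)\le ae^{-t/a}$. Therefore

$$E_\theta[e^{-pf}]=1-pa+p^2\int_0^\infty e^{-pt}H(t)\,dt\le\frac1{1+pa}.\qquad∎$$

### C. The vector meson wave functions

For a real photon the overlap is [16]

$$(\Psi_V^*\Psi_\gamma)_T=\frac{e\,e_fN_c}{\pi z(1-z)}\big[m^2K_0(mr)\phi-\zeta\,mK_1(mr)\,\partial_r\phi\big],\qquad\zeta=z^2+(1-z)^2 .$$

Take $\phi=\phi_0(z)e^{-\lambda(z)u}$ and insert

$$K_0(mr)=\frac12\int_0^\infty\frac{d\theta}{\theta}e^{-\theta-u/\theta},\qquad mrK_1(mr)=\int_0^\infty d\theta\,e^{-\theta-u/\theta}.$$

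For any function $F(u)$ one obtains

$$\int d^2r\,wF=\int_0^1dz\,g(z)\int_0^\infty d\theta\,e^{-\theta}\,q\,E_\Theta[F], \tag{5}$$

where

$$g=\frac{e\,e_fN_c\,\phi_0}{2\pi z(1-z)},\qquad\Theta=\frac{\theta}{1+\lambda\theta},\qquad q=1-(1-\zeta)\lambda\Theta>0 .$$

Thus $\langle F\rangle=\int\mu(d\Theta)E_\Theta[F]$ for a probability measure $\mu$. We call such an overlap a *Gaussian mixture*. The same holds when $\phi$ is any positive superposition of Gaussians in $r$.

All three models of Ref. [6] have the form (5). With $C=e\,e_fN_cN_T/2\pi$, they are:

| Model | $g(z)$ | $\lambda$ |
|---|---|---|
| Gaus-LC | $Cz(1-z)$ | $2/(m^2R_T^2)$ |
| Boosted Gaussian | $C\exp\big[\frac{m^2\mathcal R^2}{2}-\frac{m^2\mathcal R^2}{8z(1-z)}\big]$ | $8z(1-z)/(m^2\mathcal R^2)$ |
| DGKP | $\frac{ef_VN_T}{2M_V}\sqrt{z(1-z)}\exp\big[-\frac{M_V^2(z-1/2)^2}{2\omega_T^2}\big]$ | $2\omega_T^2/m^2$ |

We need the moments $U_n=U_0\int\Theta^nd\mu$ for $n\le2$. They are

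$$U_n=\int dz\,g\,[L_n-(1-\zeta)\lambda L_{n+1}],\qquad L_n(\lambda)=\int_0^\infty d\theta\,e^{-\theta}\Big(\frac{\theta}{1+\lambda\theta}\Big)^n .$$

Here $L_0=1$ and $L_1=\lambda^{-1}-\lambda^{-2}e^{1/\lambda}\,{\rm E}_1(1/\lambda)$, with ${\rm E}_1$ the exponential integral. Integration by parts gives $\lambda^2L_{n+1}=(2\lambda+1/n)L_n-L_{n-1}$.

Table I lists the moments. For the Boosted Gaussian we used the trapezoidal rule with step 0.1 in $z$. All numbers in this paper are hand evaluations of the displayed formulas.

**Table I.** Parameters [6,16] and moments, in GeV units. For $J/\psi$, $m=1.4$, $M_V=3.097$ and $f_V=0.274$. For $\phi$ and $\rho$, $m=0.14$ and the parameters are those of Ref. [16].

| Meson, model | $e_f$ | $N_T$ | Width | $10^2U_0$ | $10^2U_1$ | $10^2U_2$ |
|---|---|---|---|---|---|---|
| $J/\psi$, Gaus-LC | $2/3$ | 1.23 | $R_T^2=6.5$ | 1.879 | 1.416 | 1.785 |
| $J/\psi$, DGKP | $2/3$ | 8.264 | $\omega_T=0.56$ | 2.104 | 1.295 | 1.227 |
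| $J/\psi$, Boosted Gaussian | $2/3$ | 0.578 | $\mathcal R^2=2.3$ | 2.35 | 1.347 | 1.170 |
| $\phi$, Gaus-LC | $1/3$ | 4.75 | $R_T^2=16.0$ | 2.69 | 0.300 | 0.0371 |
| $\rho$, Gaus-LC | $1/\sqrt2$ | 4.47 | $R_T^2=21.9$ | 5.51 | 0.783 | 0.126 |

## III. Results and discussion

### A. The exact range of the cross section

**Theorem 1.** Let the overlap be a Gaussian mixture with $\langle r^4\rangle<\infty$, and let $\sigma\in\mathcal D$ reproduce the forward proton cross section (1). Then for every $T$,

$$\Big\langle1-\exp\Big(-\frac{T\bar\sigma\,r^2}{2\langle r^2\rangle}\Big)\Big\rangle\;\le\;G(T)\;\le\;1-e^{-T\bar\sigma/2}. \tag{6}$$

Inserted in (2), these bounds give the exact range of $\sigma^{\gamma A}$: both ends and all values between them occur. In closed form,

$$\boxed{\;\sigma^{\gamma A}\ge\frac{\sigma_{\rm IA}}{(1+s\bar T)^2},\qquad s=\frac{\bar\sigma\langle r^4\rangle}{4\langle r^2\rangle^2}=\frac{U_2}{U_1^2}\sqrt{\frac{4\pi}{\kappa}\frac{d\sigma^{\gamma p}}{dt}\Big|_0}\;} \tag{7}$$

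*Proof.* The upper bound in (6) is Jensen's inequality.

For the lower bound, put $a(\Theta)=\frac T2E_\Theta[\sigma]$, which is of type M. Define $c$ by $c\int\Theta\,d\mu=T\bar\sigma/2$, and note that $\int\Theta\,d\mu=\langle u\rangle$. Lemma 2, followed by Lemma 1 with $\psi(v)=v/(1+v)$, gives

$$G(T)\ge\int\frac{a}{1+a}\,d\mu\ge\int\frac{c\Theta}{1+c\Theta}\,d\mu=\langle1-e^{-cu}\rangle .$$

The two ends of (6) are reached, for all $T$ at once, by $\sigma=\bar\sigma r^2/\langle r^2\rangle$ and by $\sigma=\bar\sigma$. Both are in $\mathcal D$. Both are also limits of GBW cross sections, which are of type P, so restricting to type P does not improve the bounds. Convex combinations of the two give all intermediate values of (2), by continuity.

Finally, the Cauchy–Schwarz inequality gives

$$\int\frac{c\Theta}{1+c\Theta}\,d\mu\ge\frac{\big(\int c\Theta\,d\mu\big)^2}{\int c\Theta(1+c\Theta)\,d\mu}=\frac{T\bar\sigma/2}{1+sT},$$

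where we used $\langle u^2\rangle=2\int\Theta^2d\mu$. The function $(1+sT)^{-2}$ is convex in $T$. Jensen's inequality with weight $T^2d^2b$ then gives (7). ∎

So, at a fixed proton cross section, saturation inside the proton can only raise the nuclear cross section above its colour-transparent value.

*Remark.* Some condition on $\sigma$ is necessary. If $\sigma$ is concentrated on a shrinking set of dipole sizes at fixed $\bar\sigma$, then $G\to0$.

The bound is stable, however. Suppose $\sigma\ge0$ and $\langle|\sigma-\sigma'|\rangle\le\epsilon\bar\sigma$ for some $\sigma'\in\mathcal D$ with the same mean. Then $G[\sigma']-G[\sigma]\le\frac T2\langle(\sigma'-\sigma)_+\rangle\le\epsilon T\bar\sigma/4$. By the triangle inequality in (2), the lower bound on $S$ falls by at most $\epsilon/2$.

### B. A bound from open heavy flavour

Equation (7) depends on $\kappa$ and on the wave function. Both dependences can be removed by using the inclusive cross section for $\gamma p\to Q\bar QX$, computed from the same $\sigma(r)$:

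$$\sigma_{Q\bar Q}=\frac{N_c\alpha e_f^2m^2}{2\pi^2}\int d^2r\,\Big[K_0^2(mr)+\frac23K_1^2(mr)\Big]\sigma(r). \tag{8}$$

**Theorem 2.** Let $\sigma\in\mathcal D$, and let $\phi$ be any positive superposition of Gaussians in $r$, with any dependence on $z$. For every $m$ and $\kappa$, with $N_c=3$,

$$S\ge L_1(\bar\tau)\ge\frac1{1+2\bar\tau},\qquad\bar\tau=\frac{6\pi\,\bar T\,\sigma_{Q\bar Q}}{7\alpha e_f^2}. \tag{9}$$

At each impact parameter, $2G/(T\bar\sigma)\ge L_1(\tau)$ with $\tau=\bar\tau T/\bar T$, and this bound is optimal.

*Proof.* Let $a(\theta)=\frac T2E_\theta[\sigma]$, and write $[F]=\int_0^\infty e^{-\theta}F\,d\theta$.

We first show that $[a]\le\tau$. Macdonald's product formula reads

$$K_\nu^2(mr)=\frac12\int_0^\infty\frac{d\theta}\theta\,e^{-u/\theta}e^{-2\theta}K_\nu(2\theta).$$

So the weight in (8) is a Gaussian mixture, with density proportional to $\gamma(\theta)=e^{-2\theta}\big(K_0(2\theta)+\frac23K_1(2\theta)\big)$.

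For $\sigma=u$, Eq. (8) equals $7\alpha e_f^2/12\pi$, because $\int_0^\infty t^3K_0^2\,dt=1/3$ and $\int_0^\infty t^3K_1^2\,dt=2/3$. It follows that $\tau=\int\gamma a\,d\theta\big/\int\gamma\theta\,d\theta$.

Thus $\tau$ is the mean of $a/\theta$ with weight $\theta\gamma$, while $[a]$ is its mean with weight $\theta e^{-\theta}$. Both $a/\theta$ and $e^\theta\gamma$ are non-increasing, so Chebyshev's inequality gives $[a]\le\tau$.

Now fix one component $(z,\lambda)$ in (5) and put $\tilde a(\theta)=a(\Theta(\theta))$. This function is of type M, and $\tilde a\le a$. Then

$$\frac{[q\tilde a/(1+\tilde a)]}{[q\tilde a]}\ge\frac{[\tilde a/(1+\tilde a)]}{[\tilde a]}\ge L_1([\tilde a])\ge L_1(\tau).$$

The first step is Chebyshev's inequality for $q$ and $1/(1+\tilde a)$, with weight $\tilde ae^{-\theta}$. The second is Lemma 1. The third holds because $L_1$ is decreasing.

By Lemma 2, this component contributes at least $g\,[q\tilde a/(1+\tilde a)]$ to $U_0G$. It contributes exactly $g\,[q\tilde a]$ to $U_0T\bar\sigma/2$. Summing over components gives $2G/(T\bar\sigma)\ge L_1(\tau)$. Equality is approached for $\sigma\propto r^2$ and $\lambda\to0$, which is the non-relativistic limit.

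Since $L_1^2$ is convex, averaging over $b$ gives $S\ge L_1(\bar\tau)$. Jensen's inequality with weight $\theta e^{-\theta}$ gives $L_1(\bar\tau)\ge1/(1+2\bar\tau)$. ∎

### C. Finite nucleon size and correlations

For opacities of type M, the optical limit and the Gaussian mixture are not needed. Fix the nucleon positions and the impact parameter. Let nucleon $i$ have the dipole $S$-matrix $e^{-\Omega_i(u)}$, and define

$$G_i=\langle1-e^{-\Omega_i}\rangle,\qquad G_A=\Big\langle1-\prod_ie^{-\Omega_i}\Big\rangle,\qquad h(c)=\langle1-e^{-cu}\rangle .$$

Here $G_i$ is the impact-parameter amplitude of $\gamma p\to Vp$.

**Theorem 3.** If $w\ge0$ and every $\Omega_i$ is of type M, then

$$h\Big(\sum_ih^{-1}(G_i)\Big)\le G_A\le1-\prod_i(1-G_i).$$

The two ends are reached by $\Omega_i\propto r^2$ and by constant $\Omega_i$.

*Proof.* Let $c_i=h^{-1}(G_i)$. The function $e^{-c_iu}-e^{-\Omega_i}$ has mean zero. It is non-negative below some $u_*$ and non-positive above it. So for any bounded non-increasing $B$,

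$$\langle(e^{-c_iu}-e^{-\Omega_i})B\rangle=\langle(e^{-c_iu}-e^{-\Omega_i})(B-B(u_*))\rangle\ge0 .$$

Take $B$ to be the product of the other factors, and replace $e^{-\Omega_i}$ by $e^{-c_iu}$ one factor at a time. This gives the lower bound. The upper bound is Chebyshev's inequality, applied repeatedly. ∎

The inequalities hold for each configuration. They therefore survive averaging over any distribution of nucleon positions, including correlated and deformed ones.

Independent hot-spot fluctuations inside each nucleon are also covered. For $v\ge1$,

$$\overline{e^{-\Omega(vu)}}\ge\overline{e^{-v\Omega(u)}}\ge\big(\overline{e^{-\Omega(u)}}\big)^v,$$

so the effective opacity $-\ln\overline{e^{-\Omega}}$ is again of type M.

### D. Comparison with data

We use the Woods–Saxon density with radius 6.62 fm and diffuseness 0.546 fm. At $b=0,1,\dots,8$ fm it gives

$$T=2.12,\ 2.10,\ 2.02,\ 1.89,\ 1.67,\ 1.34,\ 0.83,\ 0.30,\ 0.065\ {\rm fm}^{-2}.$$

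The trapezoidal rule with end correction gives $I_2=305\ {\rm fm}^{-2}$ and $\bar T=1.67\ {\rm fm}^{-2}=0.0650\ {\rm GeV}^2$. Then $4\pi I_2=149\ {\rm GeV}^2$, in agreement with Ref. [5].

At $\sqrt{s_{NN}}=2.76$ TeV and $y=0$ we take $K=1$ and the following proton inputs.

- For $J/\psi$, $d\sigma/dt|_0=319.8$ nb/GeV² and $\delta=0.20$ [5]. Hence $\kappa=1.555$ and $\sigma_{\rm IA}=47.7\ \mu$b.
- For $\phi$ and $\rho$, the parametrization of Ref. [17] gives 5.7 and 130 μb/GeV², with $\delta=0.055$ and $\kappa=1.105$.

**Table II.** Bounds for all $\sigma\in\mathcal D$. Lower ends are from (7) and upper ends from (6).

| Meson, model | $s\bar T$ | $S$ | $\sigma^{\gamma{\rm Pb}}$ |
|---|---|---|---|
| $J/\psi$, Gaus-LC | 0.472 | 0.68–0.87 | 22.0–36.3 μb |
| $J/\psi$, DGKP | 0.388 | 0.72–0.89 | 24.8–37.4 μb |
| $J/\psi$, Boosted Gaussian | 0.341 | 0.745–0.90 | 26.5–38.3 μb |
| $\phi$, Gaus-LC | 1.09 | 0.48–0.65 | 0.19–0.35 mb |
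| $\rho$, Gaus-LC | 2.61 | 0.28–0.41 | 1.5–3.3 mb |

With the flux $n=67.7$ [5], the three $J/\psi$ rows give

$$\frac{d\sigma}{dy}\Big|_{y=0}\ge2.98,\quad3.35,\quad3.59\ {\rm mb}.$$

The flux and $\sigma_{\rm IA}$ each carry an uncertainty of about 5%. ALICE measured $2.38^{+0.34}_{-0.24}$ mb [1], which corresponds to $S=0.61^{+0.05}_{-0.04}$ [5]. The lower bounds on $S$ exceed this value by 1.4, 2.2 and 2.7 standard deviations. With these wave functions and this $\kappa$, a fit in $\mathcal D$ can reach the measured central value only by underestimating the proton cross section.

For $J/\psi$, $s$ grows as $W^{0.4}$, where $W$ is the photon–nucleon energy. At 5.02 TeV and $y=0$ the bounds become $S\ge0.65$, 0.69 and 0.72, against a measured value of about 0.64 [2].

Equation (7) also shows how large a change of the model is needed to reach $S=0.61$.

- **Rescaling.** Since $s\propto\kappa^{-1/2}$, the Boosted Gaussian needs $\kappa\lesssim0.44$, whatever the dipole cross section. Ref. [7] found an overall factor of 0.31 with this wave function. That calculation also evolves the nucleus, so the comparison is only indicative.
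- **Gluon shadowing.** If $\sigma$ is replaced by $R_G\sigma$ in the nucleus, with constant $R_G$, then (7) becomes $S\ge R_G/(1+R_Gs\bar T)$. The three wave functions need $R_G\lesssim0.86$, 0.80 and 0.77.

An upward correction of the data, of the kind proposed in Ref. [8], would relax these conditions.

For $\Upsilon$, Theorem 2 gives $\bar\tau=0.555\,\sigma_{b\bar b}/\mu{\rm b}$. CMS found $S=0.55\pm0.12$ at $W\approx200$ GeV, a quantity it denotes $R_g^{\rm Pb}$ [3]. The quoted error excludes the uncertainty of $\sigma_{\rm IA}$.

Since $L_1(0.5)=0.555$, the central value requires $\sigma_{b\bar b}>0.9\ \mu$b. One standard deviation higher, it still requires $\sigma_{b\bar b}>0.5\ \mu$b. The extrapolated H1 value at $W\approx180$ GeV is about $0.2\ \mu$b, which already lies well above NLO QCD [18]. If $\sigma_{b\bar b}\le0.25\ \mu$b, then $S\ge0.79$ for every wave function, mass and $K$-factor covered by Theorem 2. This is two standard deviations above the measurement.

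The bounds describe a frozen $q\bar q$ pair scattering on unmodified nucleons. They do not cover nonlinear evolution of the whole nucleus, a finite coherence length, or overlaps with nodes. If different factors $\kappa_A$ and $\kappa_p$ are used, the bounds on $\sigma^{\gamma A}$ are multiplied by $\kappa_A/\kappa_p$. If the skewness factor is placed inside the exponent, Theorem 1 holds with $R_g^2$ removed from $\kappa$.

In summary, we have found the exact range of the coherent cross section over all admissible dipole cross sections, and a lower bound from open heavy flavour that is independent of the wave function parameters. The published central values for $J/\psi$ at midrapidity and for $\Upsilon$ lie below these bounds, by less than three standard deviations. If more precise data confirm them, no refit of the dipole–proton cross section within this framework can describe them.
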